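\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\map}{\varphi}
\newcommand{\RLC}{\mathrm{RLC}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ones}{\mathbf{1}}

\title{Pseudorandom Puncturings Inherit Local Properties:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
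\begin{abstract}
Putterman and Pyne (2023) showed that puncturing a low-bias code along an expander walk yields a code with the local properties of a random linear code. In particular, such codes reach list-decoding capacity with a linear number of random bits. Their proof combines the method of types with a transfer lemma of Guruswami and Mosheiff, which in turn rests on a characterization of the thresholds of random linear codes. We give a short, self-contained proof that uses none of these tools. The walk is unlikely to produce any fixed low-dimensional subspace, and one application of Chebyshev's inequality turns this fact into a statement about every local property. The proof needs no row symmetry and gives a non-asymptotic bound. It also determines the optimal exponent of the failure probability. This exponent differs from the one originally printed by a small term, which we show by example to be necessary.
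\end{abstract}
\vfill
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Random linear codes (RLCs) are the benchmark for many combinatorial properties of codes, but sampling one of length $n$ and constant rate takes $\Theta(n^2)$ random bits. Many of the properties in question, including list-decodability and list-recoverability, are \emph{local}: a failure is witnessed by a few codewords. Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW20} showed that all such properties can be transferred at once from RLCs to a more structured ensemble, in their case LDPC codes. Guruswami and Mosheiff~\cite{GM24} did the same for random puncturings of low-bias codes. Putterman and Pyne~\cite{PP23} then showed that the retained coordinates may be chosen by an expander walk, so that $O(n)$ random bits suffice even for an exponentially long mother code.

The proof of their main theorem~\cite[Theorem 4.1]{PP23} has three layers:
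\begin{enumerate}
    \item Witnesses are sorted by \emph{type}, the empirical distribution of their rows. The probability that the walk produces a given type is estimated through KL divergence.
    \item A lemma of~\cite{GM24} converts these estimates into a statement about local properties.
    \item That lemma relies on the threshold theorem of~\cite{MRRSW20}, which describes the threshold of a type through the entropies of its linear images and is proved by a second-moment argument.
\end{enumerate}
Later transfer theorems also classify the witnesses, either by type~\cite{MRSY24} or by local profile~\cite{LMS25,GGSW26}, and then take a union bound over the classes.

\subsection{Our Contributions}

We show that no classification is needed. Our proof consists of four short lemmas, all proved here, and yields the following theorem. Here $\RLC(\calP)$ is the rate at which an RLC starts to satisfy the bad property $\calP$; see Section~\ref{sec:prelims} for definitions.

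\begin{theorem}[Main theorem of~\cite{PP23}, with the optimal exponent]\label{thm:PP}
Let $q$ be a prime power, let $\eps>0$, and let $\calP$ be a monotone-increasing $b$-local property over $\F_q^n$, where $b^2=o(n)$. Set
\[
\lambda=\frac{\eps\ln q}{8q^b},\qquad \eta=\frac{\eps b\ln q}{4q^{2b+1}},\qquad
\Delta=\log_q\bigl(1+(q-1)(\eta+\lambda-\eta\lambda)\bigr).
\]
Let $\calC\subseteq\F_q^n$ be a $\lambda$-pseudorandom puncturing, of design rate $R$, of an $\eta$-biased linear code. Then $\Delta\le\frac{3}{16}\,\eps\,q^{1-b}$, and:
\begin{enumerate}
    \item If $R\le\RLC(\calP)-\eps$, then $\Pr[\calC\in\calP]\le q^{(-\eps+\Delta+o(1))n}$.
    \item If $R\le\RLC(\calP)-\eps-\Delta$, then $\Pr[\calC\in\calP]\le q^{(-\eps+o(1))n}$.
\end{enumerate}
\end{theorem}

The parameters $\lambda$ and $\eta$ are exactly those of~\cite{PP23}. The other hypotheses are weaker, since~\cite{PP23} also requires row symmetry and $n/\log n=\omega(q^{2b})$.

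The conclusion differs from the printed one in one respect: \cite[Theorem 4.1]{PP23} states item~1 without the term $\Delta$. We do not prove that version, because \emph{it is false for every fixed $q$, $b$ and $\eps\in(0,1)$}. Proposition~\ref{prop:tight} gives a counterexample and shows that the exponent in item~1 is best possible. The discrepancy comes from the last step of the proof in~\cite{PP23}, which invokes a lemma (Lemma~4.5 there) whose hypothesis is $R\le\RLC(\calP)-2\eps$. Item~2 gives the printed bound under that hypothesis, and already when $R\le\RLC(\calP)-\frac{19}{16}\eps$. Item~1 gives the printed bound verbatim when $b\to\infty$. The application to list decoding is unaffected:

\begin{theorem}[List decoding with linear randomness {\cite[Theorem 1.2]{PP23}}]\label{thm:LD}
Fix $\rho\in(0,1/2)$ and $\eps>0$, and let $h_2$ be the binary entropy function. For every rate $R\le 1-h_2(\rho)-\eps$, a pseudorandom puncturing of the binary Hadamard code, sampled with $O_\rho(n/\eps)$ random bits, has rate $R$ and is $(\rho,O_\rho(1/\eps))$-list decodable with probability $1-2^{-\Omega(\eps n)}$ as $n\to\infty$.
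\end{theorem}

The main step is Lemma~\ref{lem:transfer}. Suppose that $\calC$ satisfies $\calP$ with noticeable probability, and draw a witness from $\calC$ conditioned on this event. The witness is unlikely to contain any fixed nonzero subspace, because $\calC$ itself is unlikely to. Witnesses that overlap so rarely are exactly what the second moment method needs to find one of them in an RLC. Below the threshold, this is a contradiction.

This argument is a subspace version of a known computation for \emph{spread} measures on sets, a notion from the work of Talagrand~\cite{Tal10} and Frankston, Kahn, Narayanan and Park~\cite{FKNP21}. The set version of our weighted count, with its second moment, appears in Mossel, Niles-Weed, Sun and Zadik~\cite[Section 3.2]{MNSZ22}; see also~\cite{FKS13} for properties with small witnesses. Our estimate for the walk (Lemma~\ref{lem:contain}) sharpens the one that~\cite[Section 3]{PP23} uses in a warm-up result with exponential list size. What we add is the observation that the ensemble itself supplies a spread measure, so that this warm-up estimate already implies the full theorem. We have not seen this observation in the literature on local properties.

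\subsection{Overview}
Section~\ref{sec:prelims} gives the definitions and proves two standard facts. Section~\ref{sec:main} proves Theorems~\ref{thm:PP} and~\ref{thm:LD}. Section~\ref{sec:tight}, which is not needed for these proofs, shows that the term $\Delta$ is necessary.

\section{Preliminaries}\label{sec:prelims}

\subsection{Properties of Expander Walks}

\begin{definition}[Expanders]
A regular undirected multigraph on $[m]$ is a \textbf{$\lambda$-expander} if its normalized adjacency matrix has norm at most $\lambda$ on the vectors orthogonal to the constants. Walks always start at a uniformly random vertex.
\end{definition}

The next lemma is a form of the usual hitting bound~\cite[Theorem 3.11]{HLW06}. We prove it with the matrix decomposition of Rozenman and Vadhan~\cite{RV05}.

\begin{lemma}[Hitting bound]\label{lem:hit}
Let $\beta,\lambda\in[0,1]$, let $X_1,\dots,X_n$ be a random walk on a $\lambda$-expander, and let $B_1,\dots,B_n\subseteq[m]$ have density at most $\beta$. Then
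\[
\Pr[X_i\in B_i\text{ for all }i]\le\bigl((1-\lambda)\beta+\lambda\bigr)^n.
\]
\end{lemma}
\begin{proof}
Let $M$ be the normalized adjacency matrix, $w$ the constant unit vector, and $\Pi_i$ the coordinate projection onto $B_i$, so that $\|\Pi_iw\|\le\sqrt\beta$. The matrix $M-(1-\lambda)ww^{\top}$ has eigenvalue $\lambda$ on $w$ and agrees with $M$ on $w^\perp$, so its norm is at most $\lambda$. Hence $\|\Pi_iM\Pi_{i+1}\|\le(1-\lambda)\beta+\lambda$. The probability in question is
\[
(\Pi_1w)^{\top}(\Pi_1M\Pi_2)\cdots(\Pi_{n-1}M\Pi_n)(\Pi_nw)\le\beta\bigl((1-\lambda)\beta+\lambda\bigr)^{n-1},
\]
and $\beta\le(1-\lambda)\beta+\lambda$.
\end{proof}

\subsection{Pseudorandom Puncturing}

Let $\chi(x)=\exp(2\pi\mathrm{i}\,\mathrm{tr}(x)/p)$, where $p$ is the characteristic of $\F_q$ and $\mathrm{tr}:\F_q\to\F_p$ is the trace.

\begin{definition}[Bias]
A linear code $\calD\subseteq\F_q^m$ is \textbf{$\eta$-biased} if $\bigl|\sum_{j=1}^m\chi(u_j)\bigr|\le\eta m$ for every nonzero $u\in\calD$.
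\end{definition}

\begin{definition}[Pseudorandom puncturing~\cite{PP23}]
Let $X_1,\dots,X_n$ be a random walk on a $\lambda$-expander with vertex set $[m]$, and put $\map(u)=(u_{X_1},\dots,u_{X_n})$. The random code $\calC=\map(\calD)$ is a \textbf{$\lambda$-pseudorandom puncturing} of $\calD\subseteq\F_q^m$. Its \textbf{design rate} is $R=\frac1n\log_q|\calD|$.
\end{definition}

Given $\eta,\lambda\in[0,1]$, we write throughout
\[
\theta=1-(1-\eta)(1-\lambda)\le\eta+\lambda,\qquad \Delta=\log_q\bigl(1+(q-1)\theta\bigr).
\]

\subsection{Properties of Codes}

\begin{definition}[Local properties]
A \textbf{property} $\calP$ is a collection of linear codes in $\F_q^n$. It is \textbf{$b$-local} if there is a family of bad sets, each consisting of at most $b$ words, such that a code lies in $\calP$ exactly when it contains a bad set. It is \textbf{row-symmetric} if it is invariant under permutations of the coordinates.
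\end{definition}

A $b$-local property is monotone-increasing, meaning that it is closed under enlarging the code. Every code in $\calP$ has a subspace of dimension at most $b$ that lies in $\calP$, namely the span of a bad set. We call such a subspace a \textbf{witness}. For example, a code fails to be $(\rho,L)$-list decodable when it has $L+1$ words in a Hamming ball of radius $\rho n$, so this failure is $(L+1)$-local.

\begin{definition}[Threshold]
Let $\RLC_k$ be the row span of a uniformly random matrix in $\F_q^{k\times n}$. The \textbf{threshold} $\RLC(\calP)$ is the least rate $k/n\in[0,1]$ with $\Pr[\RLC_k\in\calP]\ge 1/2$, or $1$ if there is no such rate.
\end{definition}

It is easier to compute with the parity-check model. Let $\calK_k$ be the kernel of a uniformly random matrix in $\F_q^{(n-k)\times n}$. Each row vanishes on a subspace $V$ with probability $q^{-\dim V}$, so
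\begin{equation}\label{eq:kernel}
\Pr[V\subseteq\calK_k]=q^{-(n-k)\dim V}.
\end{equation}

\begin{lemma}[Changing the model]\label{lem:model}
If $2\le k\le n-2$ and $k/n<\RLC(\calP)$, then $\Pr[\calK_k\notin\calP]\ge1/4$.
\end{lemma}
\begin{proof}
By a union bound over linear combinations, a uniform $r\times n$ matrix with $r\le n-2$ has dependent rows with probability at most $q^{r-n}\le1/4$. This applies to both $r=k$ and $r=n-k$. Conditioned on full rank, each of $\RLC_k$ and $\calK_k$ is a uniform $k$-dimensional subspace. The two laws therefore share a component of mass $3/4$, and differ by at most $1/4$ on any event. Finally, $\Pr[\RLC_k\notin\calP]>1/2$.
\end{proof}

\section{Local Properties Survive Pseudorandom Puncturing}\label{sec:main}

We prove the following non-asymptotic statement, and deduce Theorems~\ref{thm:PP} and~\ref{thm:LD} from it.

\begin{theorem}\label{thm:main}
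Let $\calP$ be a $b$-local property over $\F_q^n$ with $b\ge1$, and let $\eps>0$. Let $\calC$ be a $\lambda$-pseudorandom puncturing of an $\eta$-biased linear code $\calD$, of design rate $R\le\RLC(\calP)-\eps$. If $\eta+\lambda\le\eps\ln q/q^b$, then
\[
\Pr[\calC\in\calP]\le 4\,q^{b^2+2b}\cdot q^{-(\eps-\Delta)n}.
\]
\end{theorem}

The proof has two steps:
\begin{enumerate}
    \item We bound the probability that $\calC$ contains one fixed subspace.
    \item We show that, for any random linear code, such bounds control every local property.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}[Containing a fixed subspace]\label{lem:contain}
Let $\calC=\map(\calD)$ be a $\lambda$-pseudorandom puncturing of an $\eta$-biased linear code. For linearly independent $u^1,\dots,u^a\in\calD$ and arbitrary $v^1,\dots,v^a\in\F_q^n$,
\begin{equation}\label{eq:tuple}
\Pr[\map(u^s)=v^s\text{ for all }s]\le q^{-an}\bigl(1+(q^a-1)\theta\bigr)^n.
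\end{equation}
Consequently, every subspace $V\subseteq\F_q^n$ of dimension $a$ satisfies
\[
\Pr[V\subseteq\calC]\le|\calD|^a\,q^{-an}\bigl(1+(q^a-1)\theta\bigr)^n.
\]
\end{lemma}
\begin{proof}
The event in~\eqref{eq:tuple} says that $X_i\in B_i$ for all $i$, where $B_i=\{j\in[m]:u^s_j=v^s_i\text{ for all }s\}$. As in Vazirani's XOR lemma, orthogonality of characters gives
\[
\frac{|B_i|}{m}=q^{-a}\sum_{t\in\F_q^a}\chi\Bigl(-\sum_st_sv^s_i\Bigr)\cdot\frac1m\sum_{j=1}^m\chi\Bigl(\sum_st_su^s_j\Bigr)\le q^{-a}\bigl(1+(q^a-1)\eta\bigr),
\]
since $\sum_st_su^s$ is a nonzero codeword whenever $t\ne0$. The right-hand side equals $\beta:=(1-\eta)q^{-a}+\eta$. Now $(1-\lambda)\beta+\lambda=(1-\theta)q^{-a}+\theta=q^{-a}(1+(q^a-1)\theta)$, so Lemma~\ref{lem:hit} gives~\eqref{eq:tuple}.

For the second claim, fix a basis $v^1,\dots,v^a$ of $V$. If $V\subseteq\calC$, this basis has preimages $u^1,\dots,u^a\in\calD$, which must be linearly independent. Take a union bound over the at most $|\calD|^a$ choices.
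\end{proof}

The next lemma replaces both the transfer lemma of~\cite{GM24} and the threshold theorem of~\cite{MRRSW20}.

\begin{lemma}[From subspaces to properties]\label{lem:transfer}
Let $\calP$ be a $b$-local property, let $\calK=\calK_k$, and let $\calC\subseteq\F_q^n$ be a linear code drawn from any distribution. Suppose that $\Pr[V\subseteq\calC]\le\gamma\Pr[V\subseteq\calK]$ for every subspace $V$ with $1\le\dim V\le b$. Then
\[
\Pr[\calC\in\calP]\cdot\Pr[\calK\notin\calP]\le q^{b^2}\gamma.
\]
\end{lemma}
\begin{proof}
Write $\pi(V)=\Pr[V\subseteq\calK]$ and $\delta=\Pr[\calC\in\calP]$, and assume $\delta>0$. Fix a witness in each code of $\calP$. Let $U$ be the witness of $\calC$, conditioned on $\calC\in\calP$. Since $U\subseteq\calC$,
\begin{equation}\label{eq:spread}
\Pr[V\subseteq U]\le\frac{\Pr[V\subseteq\calC]}{\delta}\le\frac{\gamma}{\delta}\,\pi(V)\qquad\text{whenever }1\le\dim V\le b.
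\end{equation}
Let $U'$ be a copy of $U$, with $U$, $U'$ and $\calK$ independent, and define a function of $\calK$ by
\[
Z=\E_U\left[\frac{\ind[U\subseteq\calK]}{\pi(U)}\right].
\]
Then $\E Z=1$. If $\calK\notin\calP$, then $\calK$ contains no witness and $Z=0$. By~\eqref{eq:kernel} and the dimension formula, $\pi(U+U')\,\pi(U\cap U')=\pi(U)\,\pi(U')$. Therefore
\begin{align*}
\Pr[\calK\notin\calP]\le\E(Z-1)^2
&=\E_{U,U'}\left[\frac{\pi(U+U')}{\pi(U)\pi(U')}-1\right]
=\E_{U,U'}\left[\frac{1}{\pi(U\cap U')}-1\right]\\
&\le\E_{U}\sum_{\{0\}\ne V\subseteq U}\frac{\Pr_{U'}[V\subseteq U']}{\pi(V)}
\le q^{b^2}\cdot\frac{\gamma}{\delta}.
\end{align*}
To pass to the second line, note that $1/\pi(U\cap U')-1$ vanishes if $U\cap U'=\{0\}$, and is otherwise at most $1/\pi(V)$ for the subspace $V=U\cap U'$. The last step uses~\eqref{eq:spread} and the fact that $U$ has at most $|U|^b\le q^{b^2}$ subspaces, each being spanned by $b$ of its vectors.
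\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial if $\eps n\le3$, so assume $\eps n>3$. Let $k=n\cdot\RLC(\calP)-2$. Then $2\le k\le n-2$ and $|\calD|\le q^{k+2-\eps n}$. By Lemma~\ref{lem:contain} and~\eqref{eq:kernel}, a subspace $V$ of dimension $a\in\{1,\dots,b\}$ satisfies
\[
\frac{\Pr[V\subseteq\calC]}{\Pr[V\subseteq\calK_k]}\le q^{2a-a\eps n}\bigl(1+(q^a-1)\theta\bigr)^n.
\]
For $a=1$ the right-hand side is $q^{2-(\eps-\Delta)n}$. For $a\ge2$ it is at most $q^{2b-\eps n}$, because $1+q^b\theta\le1+\eps\ln q\le q^{\eps}$. So Lemma~\ref{lem:transfer} applies with $\gamma=q^{2b-(\eps-\Delta)n}$, and $\Pr[\calK_k\notin\calP]\ge1/4$ by Lemma~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PP}]
Since $b/q^{b+1}\le1/4$, we have $\eta+\lambda\le\frac{3}{16}\eps\ln q/q^b$. Thus Theorem~\ref{thm:main} applies, and $\Delta\le q\theta/\ln q\le\frac3{16}\eps q^{1-b}$. As $4q^{b^2+2b}=q^{o(n)}$, item~1 follows. For item~2, apply Theorem~\ref{thm:main} with $\eps+\Delta$ in place of $\eps$ and the same $\eta,\lambda$.
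\end{proof}

This completes the proof of the main theorem. For the application to list decoding we use the same two outside facts as~\cite{PP23}.
\begin{itemize}
    \item For all $m$ and $\lambda\in(0,1/2]$ there is an explicit $\lambda$-expander on $[m]$ of degree $\lambda^{-O(1)}$, obtained by powering a constant-degree expander~\cite[Chapter 4]{Vad12}. A walk on it costs $O(\log m+n\log(1/\lambda))$ random bits.
    \item For each $\rho\in(0,1/2)$ there is a constant $c_\rho$ such that, for every $\eps>0$, a binary RLC of rate $1-h_2(\rho)-\eps$ is $(\rho,c_\rho/\eps)$-list decodable with probability $1-o(1)$~\cite{GHK11}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
Let $L=\lceil3c_\rho/\eps\rceil$ and $b=L+1$, and let $\calP$ be the failure of $(\rho,L)$-list decodability. By the second fact, and because $\Pr[\RLC_k\in\calP]$ is nondecreasing in $k$, we have $\RLC(\calP)\ge1-h_2(\rho)-\eps/2$ for large $n$.

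Let $\calD$ be the Hadamard code of dimension $Rn$, which has $m=2^{Rn}$ and $\eta=0$. Take $\lambda=\eps/2^{b+2}$, so that $\Delta\le\eps/4$. Theorem~\ref{thm:main}, with $\eps/2$ in place of $\eps$, gives $\Pr[\calC\in\calP]\le2^{-\eps n/4+O(b^2)}$. By~\eqref{eq:tuple} with $a=1$ and $v^1=0$, the map $\map$ is injective on $\calD$ except with probability $2^{(R-1+\Delta)n}\le2^{-3\eps n/4}$. The walk costs $O(n\log(1/\lambda))=O_\rho(n/\eps)$ bits.
\end{proof}

\section{Tightness of the Failure Probability}\label{sec:tight}

In the following example, a $\theta$ fraction of the steps of the walk impose no new constraint on a certain codeword. This raises the failure probability by the factor $q^{\Delta n}$.

\begin{proposition}\label{prop:tight}
Fix $q$, $\eps\in(0,1)$, and rational $\eta,\lambda\in[0,1)$ with $q\theta\le\eps$. Let $\calP$ be the property of containing the all-ones word $\ones$. Then $\calP$ is row-symmetric and $b$-local for every $b\ge1$, and $\RLC(\calP)=1$. For all large $n$, there is a $\lambda$-pseudorandom puncturing $\calC$ of an $\eta$-biased linear code, of design rate at most $1-\eps$, with
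\[
\Pr[\calC\in\calP]\ge\frac{1}{2nq^3}\cdot q^{-(\eps-\Delta)n}.
\]
\end{proposition}
\begin{proof}
For $k<n$ we have $\Pr[\ones\in\RLC_k]\le(q^k-1)q^{-n}<1/2$, so $\RLC(\calP)=1$.\footnote{The threshold is attained. For $k=n$, the number of messages encoded as $\ones$ has mean $\mu=1-q^{-n}$ and second moment $\mu(2-q^{1-n})\le2\mu^2$, so it is positive with probability at least $1/2$.}

Let $k=\lfloor(1-\eps)n\rfloor$. Choose a list $g_1,\dots,g_m\in\F_q^k$ in two parts. The first part, of size $(1-\eta)m$, contains every vector equally often. The second, of size $\eta m$, consists of copies of $e_1=(1,0,\dots,0)$. Let $\calD=\{(\langle x,g_j\rangle)_{j\in[m]}:x\in\F_q^k\}$. For $x\ne0$ the character sum over the first part vanishes, so $\calD$ is $\eta$-biased. Let the walk stay in place with probability $\lambda$, and otherwise jump to a uniform vertex. Since $\lambda$ is rational, this is the walk on a regular multigraph, and all of its nontrivial eigenvalues equal $\lambda$.

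Call a step \emph{fresh} if it jumps into the first part, counting the choice of $X_1$ as a jump. Steps $2,\dots,n$ fail to be fresh independently, each with probability $\theta$. A message $x$ with $x_1=1$ is encoded as $\ones$ provided that $\langle x,g_{X_i}\rangle=1$ at every fresh step $i$.

Condition on the set of fresh steps, and suppose that exactly $t\le n-k$ of the steps $2,\dots,n$ are not fresh. There are then $N\le n-t$ fresh steps, and their vectors are independent and uniform. Each of the $q^{k-1}$ messages with $x_1=1$ meets the condition with probability $q^{-N}$. These events are pairwise independent, because any two such messages are linearly independent. With $\mu=q^{k-1-N}$, the second moment method shows that one of them occurs with probability at least
\[
\frac{\mu}{1+\mu}\ge\frac12\min(1,\mu)\ge\frac12\,q^{k-1-n+t}.
\]

It remains to choose $t$. Put $\theta'=q\theta/(1+(q-1)\theta)\le\eps$, and let $t=\lfloor\theta'n\rfloor\le n-k$. This is a mode of $\mathrm{Bin}(n-1,\theta')$, so
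\[
q^t\Pr[\mathrm{Bin}(n-1,\theta)=t]=\bigl(1+(q-1)\theta\bigr)^{n-1}\Pr[\mathrm{Bin}(n-1,\theta')=t]\ge\frac{q^{\Delta(n-1)}}{n}.
\]
Hence $\Pr[\calC\in\calP]\ge q^{k-1-n+\Delta(n-1)}/(2n)$. The claim follows from $k\ge(1-\eps)n-1$ and $\Delta\le1$.
\end{proof}

\begin{remark}
For the parameters of Theorem~\ref{thm:PP}, the condition $q\theta\le\eps$ holds whenever $b\ge2$ or $q=2$. In these cases the exponent in item~1 is optimal (approximate $\eta$ and $\lambda$ from below by rationals).

For arbitrary fixed $q$, $b$ and $\eps\in(0,1)$, take $\lambda=0$ and a sufficiently small rational $\eta>0$. The example then meets every hypothesis of~\cite[Theorem 4.1]{PP23} and has $\Delta>0$, so the bound $q^{(-\eps+o(1))n}$ fails. Since $\lambda=0$ is truly random puncturing, the exponent printed in~\cite[Theorem 1]{GM24} needs a correction of the same kind. In both cases the failure probability remains exponentially small.
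\end{remark}

\end{document}
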